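\documentclass[a4paper,10pt,twoside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize]{topsep=0pt, leftmargin=2em}
\setlist[enumerate]{topsep=0pt, leftmargin=2em}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An explicit construction of horizontal Delaunay surfaces]{An explicit construction of the horizontal Delaunay surfaces in $\s^2\times\R$ and $\h^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
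\subjclass[2020]{Primary 53A10; Secondary 53C30}
\keywords{Constant mean curvature, product spaces, unduloid, nodoid, pendulum equation, moving frames}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Manzano and Torralbo on the existence of horizontal Delaunay surfaces in $\s^2\times\R$ and $\h^2\times\R$. The whole family is written in conformal coordinates in terms of two solutions of the pendulum equation. One identity for the conformal factor gives both the integrability conditions and the mean curvature, and no Plateau problem has to be solved. The formulas also give a short proof of the classification of the embedded tori in the family.
\end{abstract}

\maketitle

\section{Introduction}

The surfaces of revolution in $\R^3$ with constant mean curvature $H>0$ ($H$-surfaces for short) were determined by Delaunay~\cite{Del}. They form a family that starts at the cylinder, runs through the unduloids, degenerates into a chain of spheres and continues with the nodoids. Let $\M^2(\kappa)$ be the complete simply connected surface of constant curvature $\kappa$. In $\M^2(\kappa)\times\R$, the analogous surfaces with a vertical axis are again rotational, and so they are governed by an ordinary differential equation~\cite{HH,PR}. This reduction is not available for a horizontal axis, since there is no continuous group of rotations about it if $\kappa\neq0$.

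Manzano and Torralbo found the horizontal family nonetheless. They constructed the unduloids in~\cite{MT14} and the nodoids in~\cite{MT22}, whose main result is the following.

\begin{theorem}[{\cite[Theorem~1.1]{MT22}}]\label{thm:main}
Let $\kappa\in\R$ and let $\Gamma$ be a geodesic of $\M^2(\kappa)\times\{0\}$. For every $H>0$ with $4H^2+\kappa>0$ and every $\lambda\geq0$, there is a complete $H$-surface $\Sigma^*_{\lambda,H}$ in $\M^2(\kappa)\times\R$ which lies at bounded distance from $\Gamma$, and is invariant under a discrete group of translations along $\Gamma$ and under the reflections in $\M^2(\kappa)\times\{0\}$ and $\Gamma\times\R$. This surface is
\begin{enumerate}[label=(\roman*)]
\item the $H$-cylinder (a torus if $\kappa>0$) invariant under all translations along $\Gamma$, if $\lambda=0$;
\item the horizontal unduloid of~\cite{MT14} with parameter $\lambda$, if $0<\lambda<\frac\pi2$;
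\item a chain of tangent rotational $H$-spheres with centers on $\Gamma$, if $\lambda=\frac\pi2$;
\item a surface of nodoid type, if $\lambda>\frac\pi2$.
\end{enumerate}
\end{theorem}

As in~\cite{MT22}, a group of translations is called discrete if their lengths are the integer multiples of a positive number; if $\kappa>0$, translations along $\Gamma$ are rotations of $\s^2(\kappa)$. The expression \emph{nodoid type} refers to the shape described in~\cite[Proposition~3.3(a),(b) and Section~3.4]{MT22}. We spell it out in Proposition~\ref{prop:nodoids}, which also shows that the profile in $\Gamma\times\R$ is a locally convex curve with loops, as in Delaunay's nodoids.

The only proof of Theorem~\ref{thm:main} that we know of is the original one, which is revisited in the survey~\cite{CMT}. It solves a Plateau problem in a manifold locally isometric to a Berger sphere, applies Daniel's sister correspondence~\cite{Dan}, and extends the resulting piece across its edges and corners. The Plateau solution is not given by a formula, so its shape has to be recovered from barriers and from a delicate study of the nodal set of its angle function.

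Our proof rests on the observation that the variables separate, even though the surfaces have in general no continuous symmetry. In suitable conformal coordinates the angle function is
\[\nu(x,y)=\cos\varphi(x)\cos\psi(y),\]
where $\varphi$ and $\psi$ solve pendulum equations. In Section~\ref{sec:immersions} we write the differential of the immersion in terms of $\varphi$ and $\psi$, and check by hand that it integrates to an $H$-immersion of the whole plane. In Section~\ref{sec:family} we read off the symmetries, the period and the shape. The only existence result needed, besides that for ordinary differential equations, is the integrability of Cartan's structure equations. The sister correspondence and a uniqueness statement from~\cite{MT14} are used just once, to recognize in item~(ii) surfaces that were defined by conjugation.

Separation of variables has well-known precedents in this subject. Abresch~\cite{Abr} used it to describe Wente's tori, and Hauswirth~\cite{Hau} to construct minimal surfaces of Riemann type in product spaces. We were led to our formulas by looking for a product solution $\nu$ in coordinates in which the Abresch--Rosenberg differential~\cite{AR} is constant, although this differential plays no role in the proof. For $\kappa=0$ they reduce to the classical description of Delaunay surfaces by elliptic functions. We have not found formulas for the horizontal unduloids and nodoids with $\kappa\neq0$ in the literature.

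The parametrization also settles embeddedness, which is treated in~\cite{MT22} by means of the stability operator. In Section~\ref{sec:embedded}, which is not needed for Theorem~\ref{thm:main}, we recover the fact that unduloids are properly embedded if $\kappa\leq0$, as well as the next result.

\begin{theorem}[{\cite[Theorem~1.2]{MT22}}]\label{thm:tori}
Let $\kappa>0$ and let $m\geq2$ be an integer. On the interval $\cot\frac{\pi}{2m}<\frac{2H}{\sqrt\kappa}\leq\sqrt{m^2-1}$ there is a continuous function $\lambda_m(H)$, strictly decreasing from $\frac\pi2$ to $0$, such that $\Sigma^*_{\lambda_m(H),H}$ is an embedded torus. These tori deform a chain of $m$ tangent spheres into an invariant torus. Apart from them and from the cases $\lambda\in\{0,\frac\pi2\}$, no surface $\Sigma^*_{\lambda,H}$ is compact and embedded, for any $\kappa\in\R$.
\end{theorem}

\section{An explicit family of $H$-immersions}\label{sec:immersions}

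Multiplying all lengths by $2H$ changes $(H,\kappa)$ into $(\frac12,\frac{\kappa}{4H^2})$. We therefore assume from now on that
\[H=\tfrac12,\qquad\kappa>-1,\qquad a=\sqrt{1+\kappa}.\]
We regard $\Gamma$ as a unit-speed geodesic of $\M^2(\kappa)$, and write $\Phi_t$ for the translation of length $t$ along it. The unit vertical field of $\M^2(\kappa)\times\R$ is denoted by $\xi$.

\subsection{Two pendulums}\label{subsec:pendulums}
The construction depends on a number $c$ in the interval $I=\{c\geq0:1+\kappa c^2>0\}$, which will be traded for $\lambda$ in Lemma~\ref{lem:lambda}. Put
\[\beta=\frac{c^2-1}{a^2},\qquad b=\sqrt{1+\kappa\beta}=\frac{\sqrt{1+\kappa c^2}}{a},\]
and define real analytic functions $\varphi(x)$ and $\psi(y)$ on $\R$ by
\begin{equation}\label{eq:ode}
\begin{aligned}
\varphi''&=-\sin\varphi\cos\varphi,&\qquad\varphi(0)&=0,\quad\varphi'(0)=c,\\
\psi'&=\sqrt{1+\kappa\beta\cos^2\psi},&\psi(0)&=0.
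\end{aligned}
\end{equation}
Since $\psi'$ lies between $1$ and $b$, there is a unique $M>0$ with $\psi(M)=\frac\pi2$. The first integral $\varphi'^2+\sin^2\varphi=c^2$ gives the three usual regimes for $\varphi$.
\begin{itemize}
\item If $c<1$, then $\cos\varphi\geq\sqrt{1-c^2}$. Let $t(x)=\int_0^x\cos\varphi$, and define $L>0$ by $t(L)=\pi$. The function $z=\varphi'+i\sin\varphi$ satisfies $z'=iz\cos\varphi$, so $\sin\varphi=c\sin t$. In particular, $\varphi(L)=0$.
\item If $c=1$, then $\varphi'=\cos\varphi=\sech x$ and $\sin\varphi=\tanh x$. Also, $\psi=y$.
\item If $c>1$, then $\varphi'\geq\sqrt{c^2-1}$. Define $L>0$ by $\varphi(L)=\pi$. Then $\varphi(L-x)=\pi-\varphi(x)$.
\end{itemize}
For $c\neq1$ and $x_0\in\{0,L\}$, uniqueness of solutions gives
\begin{equation}\label{eq:reflections}
\begin{gathered}
\psi(-y)=-\psi(y),\qquad\psi(2M-y)=\pi-\psi(y),\\
\varphi(2x_0-x)=2\varphi(x_0)-\varphi(x).
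\end{gathered}
\end{equation}

\subsection{Solving the structure equations}
Consider on $\R^2$ the functions
\begin{equation}\label{eq:rho}
\nu=\cos\varphi\cos\psi,\qquad W=1+\kappa(1-\nu^2),\qquad\rho=\frac{\varphi'+\psi'\cos\varphi}{W},
\end{equation}
where $W>0$ because $\kappa>-1$, and the $1$-forms
\begin{equation}\label{eq:forms}
\begin{aligned}
\theta_1&=\rho\cos\varphi\,\df x,\\
\theta_2&=\rho\,(-\sin\varphi\sin\psi\,\df x+\cos\psi\,\df y),\\
\theta_3&=\rho\,(\sin\varphi\cos\psi\,\df x+\sin\psi\,\df y),\\
\omega&=\kappa\rho\,(\sin\psi\,\df x-\sin\varphi\cos\psi\,\df y).
\end{aligned}
\end{equation}
The forms $\theta_i$ will be the components of the differential of the immersion in an orthonormal frame $(E_1,E_2,\xi)$, and $\omega$ will be the connection form of this frame. The next lemma is the key computation.

\begin{lemma}\label{lem:key}
The function $\rho$ is positive, and
\begin{equation}\label{eq:key}
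\df\log\rho=-\psi'\sin\varphi\,\df x-\kappa\nu\,\theta_3.
\end{equation}
\end{lemma}

\begin{proof}
We have $\varphi'^2=\cos^2\varphi+a^2\beta$ and $\psi'^2=1+\kappa\beta\cos^2\psi$, so
\begin{equation}\label{eq:squares}
\varphi'^2-\psi'^2\cos^2\varphi=\beta W,\qquad\text{that is,}\qquad\rho\,(\varphi'-\psi'\cos\varphi)=\beta.
\end{equation}
Suppose that $\beta\neq0$. Then $\rho$ has no zeros, and $\rho(0,0)=c+b>0$. Differentiating $\beta/\rho=\varphi'-\psi'\cos\varphi$ and using $\psi''=-\kappa\beta\sin\psi\cos\psi$, we get
\[-\frac{\beta}{\rho}\,\df\log\rho=(\varphi'\psi'-\cos\varphi)\sin\varphi\,\df x+\kappa\beta\nu\sin\psi\,\df y.\]
This is~\eqref{eq:key}, because
\[\varphi'\psi'-\cos\varphi=\frac{\beta\psi'}{\rho}+(\psi'^2-1)\cos\varphi=\frac{\beta\psi'}{\rho}+\kappa\beta\nu\cos\psi.\]
If $\beta=0$, then $\rho=2\sech(x)/W>0$, and~\eqref{eq:key} follows by letting $c\to1$.
\end{proof}

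We use the following classical fact, which is the Maurer--Cartan theorem for the isometry group of $\M^2(\kappa)$, see~\cite[Section~1]{Gri}. Let $\theta_1,\theta_2,\omega$ be any smooth $1$-forms on $\R^2$ such that
\begin{equation}\label{eq:structure}
\df\theta_1=\omega\wedge\theta_2,\qquad\df\theta_2=\theta_1\wedge\omega,\qquad\df\omega=-\kappa\,\theta_1\wedge\theta_2.
\end{equation}
Then there are a smooth map $f:\R^2\to\M^2(\kappa)$ and an orthonormal frame $(E_1,E_2)$ along $f$ with
\begin{equation}\label{eq:frame}
\df f=\theta_1E_1+\theta_2E_2,\qquad\nabla E_1=\omega E_2,\qquad\nabla E_2=-\omega E_1.
\end{equation}
The triple $(f,E_1,E_2)$ is determined by its value at one point, which can be prescribed. The forms $\theta_1$ and $\theta_2$ are not required to be linearly independent.

\begin{proposition}\label{prop:immersion}
The forms~\eqref{eq:forms} satisfy~\eqref{eq:structure}, and $\theta_3=\df h$ for some function $h$. The map $X=(f,h):\R^2\to\M^2(\kappa)\times\R$ is an immersion with metric $\rho^2(\df x^2+\df y^2)$. It has constant mean curvature $\frac12$ with respect to a unit normal $N$ whose angle function $\langle N,\xi\rangle$ is $\nu$.
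\end{proposition}

\begin{proof}
It is immediate from~\eqref{eq:forms} that $\df(\theta_i/\rho)=\psi'\sin\varphi\,\df x\wedge(\theta_i/\rho)$ for $i=1,2,3$. Hence~\eqref{eq:key} gives $\df\theta_i=\kappa\nu\,\theta_i\wedge\theta_3$. This means that $\df\theta_3=0$ and
\begin{align*}
\df\theta_1&=\kappa\nu\rho^2\cos\varphi\sin\psi\,\df x\wedge\df y=\omega\wedge\theta_2,\\
\df\theta_2&=-\kappa\nu\rho^2\sin\varphi\,\df x\wedge\df y=\theta_1\wedge\omega.
\end{align*}
Let $h$ be a primitive of $\theta_3$, so that $h_x=\rho\sin\varphi\cos\psi$ and $h_y=\rho\sin\psi$. By~\eqref{eq:key} and the definition of $\rho$,
\begin{equation}\label{eq:laplacian}
\begin{aligned}
h_{xx}+h_{yy}&=\rho\bigl(\varphi'\nu+\psi'\cos\psi-\psi'\sin^2\varphi\cos\psi-\kappa\nu\rho(1-\nu^2)\bigr)\\
&=\rho\nu\bigl(\varphi'+\psi'\cos\varphi-\kappa\rho(1-\nu^2)\bigr)=\rho^2\nu.
\end{aligned}
\end{equation}
Since $\omega=\kappa(h_y\,\df x-h_x\,\df y)$ and $\theta_1\wedge\theta_2=\rho^2\nu\,\df x\wedge\df y$, this proves the last equation in~\eqref{eq:structure}. Thus $f$ exists.

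The metric induced by $X$ is $\theta_1^2+\theta_2^2+\theta_3^2=\rho^2(\df x^2+\df y^2)$, and
\[N=-\sin\varphi\,E_1-\cos\varphi\sin\psi\,E_2+\nu\,\xi\]
is a unit normal. As $\xi$ is parallel, the mean curvature $H_X$ of $X$ satisfies $\Delta h=2H_X\nu$, where $\Delta$ is the Laplacian of the induced metric. On the other hand, \eqref{eq:laplacian} says that $\Delta h=\nu$. Since $\nu\neq0$ on a dense set, $H_X=\frac12$.
\end{proof}

We normalize $X$ by $f(0,0)=\Gamma(0)$, $E_1(0,0)=\Gamma'(0)$ and $h(0,M)=0$. The forms $\theta_2$ and $\omega$ vanish along the line $y=0$, so
\begin{equation}\label{eq:axis}
f(x,0)=\Gamma(s(x)),\qquad E_1(x,0)=\Gamma'(s(x)),\qquad s(x)=\int_0^x\rho(\cdot,0)\cos\varphi.
\end{equation}

\begin{remark}\label{rmk:euclidean}
If $\kappa=0$, then $\psi=y$, $\rho=\varphi'+\cos\varphi$ and $X=(s(x),\rho\sin y,-\rho\cos y)$. These are Delaunay's surfaces of revolution.
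\end{remark}

\section{The family of horizontal Delaunay surfaces}\label{sec:family}

In this section we show that the immersions $X$ have all the properties listed in Theorem~\ref{thm:main}. For $c\neq1$, let $D=[0,L]\times[0,M]$. Its sides $y=0$ and $y=M$ will be called the bottom and the top, and the other two the lateral sides.

\subsection{Symmetries and period}
For $x_0\in\{0,L\}$, let $P_{x_0}$ be the vertical plane orthogonal to $\Gamma$ at $\Gamma(s(x_0))$.

\begin{proposition}\label{prop:symmetries}
Let $c\neq1$. The reflections of $\R^2$ in the lines $y=0$, $y=M$ and $x=x_0$ correspond under $X$ to the reflections in $\Gamma\times\R$, $\M^2(\kappa)\times\{0\}$ and $P_{x_0}$, respectively. Moreover,
\begin{equation}\label{eq:periods}
X(x,y+4M)=X(x,y),\qquad X(x+2L,y)=\Phi_{2\ell}(X(x,y)),
\end{equation}
where
\begin{equation}\label{eq:ell}
\ell=s(L)=b\int_0^L\frac{\cos^2\varphi}{1+\kappa\sin^2\varphi}\,\df x>0.
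\end{equation}
The immersion $X$ is complete and stays at bounded distance from $\Gamma$.
\end{proposition}

\begin{proof}
Let $\sigma$ be one of these reflections of $\R^2$. By~\eqref{eq:reflections}, it preserves $\rho$, and $\sigma^*\theta_i=\epsilon_i\theta_i$ and $\sigma^*\omega=\epsilon_1\epsilon_2\omega$, where $(\epsilon_1,\epsilon_2,\epsilon_3)$ is $(1,-1,1)$, $(1,1,-1)$ and $(-1,1,1)$, respectively. Therefore $(f,\epsilon_1E_1,\epsilon_2E_2)\circ\sigma$ also solves~\eqref{eq:frame}. Let $q$ be the fixed point $(0,0)$, $(0,M)$ or $(x_0,0)$ of $\sigma$. By uniqueness, $f\circ\sigma=R\circ f$, where $R$ is the isometry that fixes $f(q)$ and sends $E_i(q)$ to $\epsilon_iE_i(q)$. Also $h\circ\sigma=\epsilon_3h$, since both sides have the same differential and agree at $q$. In view of~\eqref{eq:axis}, this proves the first assertion.

Composing reflections gives~\eqref{eq:periods}. Next,
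\[s'=\frac{\varphi'\cos\varphi+b\cos^2\varphi}{1+\kappa\sin^2\varphi},\]
and the first summand has zero integral over $[0,L]$ because $\sin\varphi$ vanishes at both ends. This gives~\eqref{eq:ell}. Finally, $\rho$ and the distance from $X$ to $\Gamma$ are doubly periodic. Hence the former has a positive minimum and the latter is bounded.
\end{proof}

\subsection{The parameter $\lambda$}
In~\cite{MT14,MT22}, the parameter $\lambda$ prescribes the lengths of the sides of the fundamental piece. The next lemma shows that $X(D)$ has those same lengths, for unduloids as well as for nodoids.

\begin{lemma}\label{lem:lambda}
The function
\begin{equation}\label{eq:lambda}
\lambda(c)=\int_0^{\pi/2}c\,\sqrt{\frac{1+\kappa\cos^2\tau}{1+\kappa c^2\cos^2\tau}}\;\df\tau
\end{equation}
is an increasing homeomorphism from $I$ onto $[0,\infty)$, and $\lambda(1)=\frac\pi2$. If $c\neq1$, the sides $y=0$, $y=M$, $x=0$ and $x=L$ of $D$ have, in the induced metric, the respective lengths
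\[\frac\pi a,\qquad\frac{\pi}{a^2},\qquad\frac{\frac\pi2+\lambda}{a},\qquad\frac{|\frac\pi2-\lambda|}{a}.\]
\end{lemma}

\begin{proof}
Clearly $\lambda(0)=0$ and $\lambda(1)=\frac\pi2$. For $c>0$, the square of the integrand is $(1+\kappa\cos^2\tau)/(c^{-2}+\kappa\cos^2\tau)$. As $c$ increases to $\sup I$, the denominator decreases strictly to $\kappa\cos^2\tau$ if $\kappa\geq0$, and to $-\kappa\sin^2\tau$ if $\kappa<0$. So $\lambda$ is strictly increasing, and it tends to infinity by monotone convergence.

On the bottom $\rho=(\varphi'+b\cos\varphi)/(1+\kappa\sin^2\varphi)$, and on the top $\rho=(\varphi'+\cos\varphi)/a^2$. If $c<1$, the terms with $\varphi'$ integrate to zero because $\varphi(L)=\varphi(0)$. In the variable $t$ of Section~\ref{subsec:pendulums}, the two lengths are then
\[\int_0^\pi\frac{b\,\df t}{1+\kappa c^2\sin^2t}=\frac\pi a,\qquad\int_0^\pi\frac{\df t}{a^2}=\frac\pi{a^2}.\]
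If $c>1$, the terms with $\cos\varphi$ are odd about $x=\frac L2$, and the lengths are
\[\int_0^\pi\frac{\df\varphi}{1+\kappa\sin^2\varphi}=\frac\pi a,\qquad\int_0^\pi\frac{\df\varphi}{a^2}=\frac\pi{a^2}.\]

On the lateral sides $\rho=|\psi'\pm c|/(1+\kappa\sin^2\psi)$, with the plus sign at $x=0$ and the minus sign at $x=L$, and $\psi'\pm c$ does not vanish. The substitution $\tan\tau=a\tan\psi$ gives
\[\frac{\df\psi}{1+\kappa\sin^2\psi}=\frac{\df\tau}{a},\qquad\psi'^2=\frac{1+\kappa c^2\cos^2\tau}{1+\kappa\cos^2\tau}.\]
Hence their lengths are $\frac1a\bigl|\int_0^{\pi/2}(1\pm c/\psi')\,\df\tau\bigr|=\frac1a|\frac\pi2\pm\lambda|$.
\end{proof}

\subsection{The shape of nodoids}
By Proposition~\ref{prop:symmetries}, the surface $X(\R^2)$ is generated by reflections from the right-angled quadrilateral $X(D)$. Its top lies in $\M^2(\kappa)\times\{0\}$ and its other three sides lie in vertical planes. We call $x\mapsto X(x,0)\in\Gamma\times\R$ the \emph{profile}.

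\begin{proposition}\label{prop:nodoids}
If $c>1$, then $X$ is of nodoid type, in the following sense.
\begin{enumerate}[label=(\alph*)]
\item On $D$, the angle function equals $1$ only at $(0,0)$ and $-1$ only at $(L,0)$. It vanishes exactly on the top and on one arc joining the top to the bottom.
\item The height is strictly monotone along the bottom and the lateral sides. The projections to $\M^2(\kappa)$ of the lateral sides never reverse direction, and that of the bottom does so exactly once.
\item The profile has nowhere vanishing curvature, and its tangent makes one full turn in each period. It crosses itself transversally, so the surface is not embedded.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $(\varphi,\psi)$ is a diffeomorphism from $D$ onto $[0,\pi]\times[0,\frac\pi2]$. Thus (a) follows from $\nu=\cos\varphi\cos\psi$, the arc being $x=\frac L2$, and (b) follows from~\eqref{eq:forms}.

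In the flat coordinates $(s,h)$ of $\Gamma\times\R$, the velocity of the profile is $\rho\,(\cos\varphi,\sin\varphi)$. Its curvature is $\varphi'/\rho>0$, and $\varphi$ increases by $2\pi$ in each period. Since $s$ decreases on $[\frac L2,L]$, we have $s(0)=0<\ell=s(L)<s(\frac L2)$. So $s(x_1)=\ell$ for some $x_1\in(0,\frac L2)$. As $0<\varphi(x_1)<\frac\pi2$, the profile meets $P_L$ obliquely at $x_1$, and there it crosses its mirror image, which is the profile near $2L-x_1$.
\end{proof}

\subsection{The identification of unduloids}
We first recall how the surfaces in item~(ii) are defined. Let $\s^3_b$ be the Berger sphere with bundle curvature $\frac12$ and Hopf fibration $\Pi:\s^3_b\to\s^2(a^2)$, whose fibers have length $4\pi/a^2$. By~\cite[Theorem~5.2]{Dan}, the isometric $\frac12$-immersions of a simply connected surface into $\M^2(\kappa)\times\R$ correspond, up to congruence, to its isometric minimal immersions into $\s^3_b$. Two such \emph{conjugate} immersions have the same angle function, and
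\begin{equation}\label{eq:sister}
T=J\widetilde T,\qquad S=J\widetilde S+\tfrac12\,\mathrm{id}.
\end{equation}
Here $S$ is the shape operator, $T$ is the tangent part of the unit vertical field, $J$ is the rotation by $\frac\pi2$, and tildes refer to the minimal immersion.

Let $Q\subset\s^2(a^2)$ be a closed lune of angle $\frac\pi2$. Given $0<\lambda<\frac\pi2$, let $p\in\partial Q$ be at distances $\frac1a(\frac\pi2\pm\lambda)$ from its vertices. Lift the loop $\partial Q$ horizontally, starting and ending over $p$, and close the lift with a quarter of the fiber over $p$. This gives a geodesic quadrilateral $\widetilde\Gamma_\lambda$. It is unique up to congruence, because the isometries of $\s^2(a^2)$ lift to $\s^3_b$. By~\cite[Section~5.1, Proposition~2]{MT14}, it bounds a unique minimal surface in $\Pi^{-1}(Q)$, whose interior is a graph over the interior of $Q$. The \emph{horizontal unduloid} with parameter $\lambda$ is the conjugate of that surface, extended by reflections. (This is for $\kappa\neq0$. If $\kappa=0$, the term means Delaunay's unduloid, and Remark~\ref{rmk:euclidean} applies.)

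\begin{proposition}\label{prop:unduloids}
If $0<c<1$, then $X(\R^2)$ is the horizontal unduloid with parameter $\lambda(c)$.
\end{proposition}

\begin{proof}
Let $\widetilde X:\R^2\to\s^3_b$ be the conjugate of $X$. The sides of $D$ are curves of mirror symmetry of $X$, so they are intrinsic geodesics and lines of curvature. By~\eqref{eq:sister} they are asymptotic lines of $\widetilde X$, and hence geodesics of $\s^3_b$. The field $T=\nabla h$ is tangent to the bottom and to the lateral sides, and it is a unit conormal along the top. By~\eqref{eq:sister} again, the first three geodesics are horizontal and the last one is vertical.

The Jacobian of $g=\Pi\circ\widetilde X:D\to\s^2(a^2)$ is $\nu$, for a suitable orientation. It is positive except on the top, which $g$ collapses to a point. By Lemma~\ref{lem:lambda}, $g$ maps the bottom onto half a great circle. At both ends of the bottom $\nu=1$, so $g|_{\partial D}$ turns left there by a right angle. Thus the images of the lateral sides start from the two ends of one and the same half great circle, orthogonal to the first, and run along it. Their lengths $\frac1a(\frac\pi2\pm\lambda)$ add up to $\frac\pi a$, so $g|_{\partial D}$ goes once, positively, around a lune $Q$ of angle $\frac\pi2$. Since the top has length $\pi/a^2$, it follows that $\widetilde X(\partial D)=\widetilde\Gamma_\lambda$.

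By degree theory, there is an integer $d\geq0$ such that each point outside $Q$ has $d$ preimages under $g$, and each interior point of $Q$ has $d+1$. Computing the area of $g$ by~\eqref{eq:laplacian} and the divergence theorem, we find
\[\frac{\pi}{a^2}+\frac{4\pi d}{a^2}=\int_D\nu\rho^2\,\df x\,\df y=\int_0^Lh_y(x,M)\,\df x=\int_0^L\rho(x,M)\,\df x=\frac{\pi}{a^2}.\]
Therefore $d=0$. So $\widetilde X(D)$ lies in $\Pi^{-1}(Q)$ and its interior is a graph over the interior of $Q$. It is thus the minimal surface that defines the unduloid.
\end{proof}

\subsection{The whole family}
It only remains to look at the values $c=0$ and $c=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\lambda\geq0$, Lemma~\ref{lem:lambda} provides a unique $c\in I$ with $\lambda(c)=\lambda$. If $c\neq1$, let $\Sigma^*_{\lambda,H}$ be the surface parametrized by $X$. Propositions~\ref{prop:immersion} and~\ref{prop:symmetries} give its general properties, and Propositions~\ref{prop:unduloids} and~\ref{prop:nodoids} give items (ii) and (iv).

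If $c=0$, then $\varphi=0$ and the forms~\eqref{eq:forms} do not depend on $x$. By~\eqref{eq:axis} and uniqueness in~\eqref{eq:frame}, we get $X(x,y)=\Phi_{bx}(X(0,y))$. The curve $X(0,\cdot)$ lies in the flat vertical plane $P_0$, where its velocity with respect to $\psi$ is $(\cos\psi,\sin\psi)/(1+\kappa\sin^2\psi)$. It is a closed convex curve centered at $\Gamma(0)$, so $X$ parametrizes the invariant cylinder. This proves (i).

If $c=1$, then $n=(\sin\varphi,\cos\varphi\sin y,\cos\varphi\cos y)$ parametrizes the unit sphere minus $(\pm1,0,0)$. Since $\varphi'=\cos\varphi$ and $\rho=2\cos(\varphi)/W$, we have
\[(\theta_1,\theta_2,\theta_3)=\tfrac2W(\df n_1,\df n_2,-\df n_3),\qquad W=1+\kappa(n_1^2+n_2^2)=a^2-\kappa n_3^2.\]
Take the chart of $\M^2(\kappa)$ with metric $4(1+\kappa(u^2+v^2))^{-2}(\df u^2+\df v^2)$ in which $\Gamma$ is the $u$-axis and $\Gamma(0)$ is the origin. The map $(n_1,n_2)$, with the normalized coordinate frame, induces the forms $\theta_1$ and $\theta_2$. It also induces $\omega$, which is determined by~\eqref{eq:structure} on the dense set where $\theta_1\wedge\theta_2\neq0$. Hence
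\[X=\left(n_1,\,n_2,\,-\int_0^{n_3}\frac{2\,\df t}{a^2-\kappa t^2}\right).\]
As a function of $n$, this is an embedding of the whole unit sphere. Its image is a rotational $\frac12$-sphere centered at $\Gamma(0)$, which meets $\Gamma$ orthogonally at $\Gamma(\pm\ell)$, where now $\ell=\int_0^12(1+\kappa t^2)^{-1}\df t$. Let $\Sigma^*_{\pi/2,H}$ be the union of its translates by $\Phi_{2k\ell}$, $k\in\Z$. Consecutive spheres are tangent, and the union has the required symmetries and is at bounded distance from $\Gamma$. This proves (iii).
\end{proof}

\begin{remark}[Continuity]\label{rmk:continuity}
The immersion $X$ depends smoothly on $(\kappa,c)$, and the chain of spheres is the limit of the neighboring surfaces. Indeed, let $c\to1$, so that $L\to\infty$. By~\eqref{eq:key}, $\partial_y\log\rho$ is uniformly bounded, so $\rho(x,y)\leq C\rho(x,0)$ on $D$. The bottom has length $\frac\pi a$, which is also the length of $[0,\infty)\times\{0\}$ for $c=1$. Hence the curves $X([A,L]\times\{y\})$ are uniformly short if $A$ is large and $c$ is then taken close to $1$. It follows that $\ell$ is continuous at $c=1$, and that $X(D)$ converges to one eighth of the sphere in the Hausdorff distance, locally uniformly in $\kappa$.
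\end{remark}

\section{The embedded examples}\label{sec:embedded}

We keep the normalization $H=\frac12$. Embeddedness will follow from the fact that the curves $y=\mathrm{const}$ advance monotonically along the axis.

\begin{proposition}\label{prop:embedded}
Let $0\leq c<1$. If $\kappa\leq0$, then $X(\R^2)$ is a properly embedded annulus. If $0<\kappa\leq1$ and $\sqrt\kappa\,\ell=\frac\pi m$ for some integer $m$, then it is an embedded torus.
\end{proposition}

\begin{proof}
Let $r$ be the signed distance to $\Gamma$ in $\M^2(\kappa)$, increasing in the direction of $E_2(0,0)$. Let $w=\sin(\sqrt\kappa\,r)/\sqrt\kappa$, with the usual meaning if $\kappa\leq0$. Then $\nabla^2w=-\kappa w\langle\cdot,\cdot\rangle$. Put $w_0=w\circ f$ and $w_i=\langle\nabla w,E_i\rangle$, so that the Killing field generating $\Phi_t$ is $K=w_2E_1-w_1E_2$ along $f$.

On each line $x=\mathrm{const}$ we have $\theta_1=0$, $\theta_2=\rho\cos\psi\,\df y$ and $\omega=-\kappa\sin\varphi\,\theta_2$. Therefore, along this line,
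\[\df w_0=w_2\,\theta_2,\qquad\df w_1=-\kappa w_2\sin\varphi\,\theta_2,\qquad\df w_2=\kappa(w_1\sin\varphi-w_0)\,\theta_2,\]
with initial values $(0,0,1)$ at $y=0$. Using $\rho_y=-\kappa\rho^2\nu\sin\psi$, one checks that the solution is
\begin{gather*}
bw_0=\rho\sin\psi,\qquad w_1=-\kappa w_0\sin\varphi,\\
bw_2=\psi'-\kappa\rho\cos\varphi\sin^2\psi=\frac{(1+\kappa\sin^2\varphi)\rho-\varphi'}{\cos\varphi}.
\end{gather*}
(The two expressions for $bw_2$ agree by~\eqref{eq:rho}. Use the first for the first two equations and the second for the third.) Consequently,
\[b\,\langle K,f_x\rangle=\rho\,(\psi'\cos\varphi-\kappa\rho\sin^2\psi).\]
This is positive if $\kappa\leq0$. It is also positive if $0<\kappa\leq1$: in that case $W\geq1+\kappa\sin^2\psi\geq2\kappa\sin^2\psi$, and $|\varphi'|<\psi'\cos\varphi$ by~\eqref{eq:squares}, so
\[2\kappa\rho\sin^2\psi\leq\rho W=\varphi'+\psi'\cos\varphi<2\psi'\cos\varphi.\]

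In particular, $f$ avoids the zeros of $K$, which are the poles of $\Gamma$ if $\kappa>0$. The Fermi coordinates $(s,r)$ of $f$ with respect to $\Gamma$ thus lift to smooth functions on $\R^2$, with $s(x,0)=s(x)$. They satisfy $s_x>0$ and $s(x+2L,y)=s(x,y)+2\ell$, so $(s,y)$ are global coordinates on $\R^2$. For $|y|<M$, the map $f$ is a local diffeomorphism because $\nu>0$. Hence $r$ is a strictly monotone function of $y\in[-M,M]$ for each fixed $s$, and $(s,r)$ is injective on the strip $|y|\leq M$.

Since $h_y=\rho\sin\psi$, the height is negative inside this strip, and it is zero on its boundary. The strip $M\leq y\leq3M$ gives the mirror image. Therefore $(s,r,h)$ is injective and proper on $\R\times(\R/4M\Z)$, which settles the case $\kappa\leq0$. If $\kappa>0$, the coordinate $s$ must be taken modulo $2\pi/\sqrt\kappa=2m\ell$, and $X$ induces an embedding of $(\R/2mL\Z)\times(\R/4M\Z)$.
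\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
No surface in the family is compact if $\kappa\leq0$, because $\ell>0$, and nodoids are never embedded. So let $\kappa>0$ and $0<c<1$, and suppose that the surface is embedded. The profile is the graph $h=G(s)$ of an analytic function with $G'=\tan\varphi$, whose least period is $2\ell$. The graphs of $G$ and $G(\cdot+2\pi/\sqrt\kappa)$ meet, as one sees by comparing them at a maximum and at a minimum of $G$. The surface is orthogonal to $\Gamma\times\R$ along both graphs, so embeddedness forces them to coincide near a common point, and then everywhere. Hence $\sqrt\kappa\,\ell=\frac\pi m$ for some positive integer $m$.

We now solve this equation for $c\in[0,1)$. Write~\eqref{eq:ell} in the variable $t$ of Section~\ref{subsec:pendulums}, and substitute $\tan\tau=\sqrt{1+\kappa c^2}\tan t$:
\[\sqrt\kappa\,\ell=\sqrt\kappa\,b\int_0^\pi\frac{\sqrt{1-c^2\sin^2t}}{1+\kappa c^2\sin^2t}\,\df t=\sqrt{\frac{\kappa}{1+\kappa}}\int_0^\pi\sqrt{1-\frac{c^2\sin^2\tau}{1+\kappa c^2\cos^2\tau}}\;\df\tau.\]
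This is strictly increasing in $\kappa$ and strictly decreasing in $c$. It equals $\pi\sqrt{\kappa/(1+\kappa)}$ at $c=0$ and $2\arctan\sqrt\kappa$ at $c=1$. Thus it takes the value $\frac\pi m$ at some $c=c_m(\kappa)\in[0,1)$ if and only if
\[\cot\tfrac{\pi}{2m}<\tfrac{1}{\sqrt\kappa}\leq\sqrt{m^2-1}.\]
These inequalities imply $m\geq2$ and then $\kappa<1$, so the surface is an embedded torus by Proposition~\ref{prop:embedded}.

By the monotonicity just noted, $c_m(\kappa)$ is unique, continuous and strictly increasing from $0$ to $1$. The integral~\eqref{eq:lambda} is strictly increasing in $c$, and nondecreasing in $\kappa$ for $c\leq1$. So its value at $c_m(\kappa)$ increases strictly from $0$ to $\frac\pi2$. At one end we find the invariant torus, and at the other a chain of $m$ spheres, by Remark~\ref{rmk:continuity}. Undoing the normalization replaces $\kappa$ with $\frac{\kappa}{4H^2}$ and gives the statement.
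\end{proof}

\end{document}
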